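\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\CC{\mathcal C}\def\EE{\mathcal E}\def\FF{\mathcal F}\def\GG{\mathcal G}
\def\HH{\mathcal H}\def\II{\mathcal I}\def\RR{\mathcal R}\def\VV{\mathcal V}
\def\D{\mathbb D}\def\E{\mathbb E}\def\F{\mathbb F}\def\N{\mathbb N}
\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\def\loc{{\mathrm{loc}}}\def\s{{\mathrm s}}\def\w{{\mathrm w}}
\def\hG{\hat\Gamma}\def\one{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The Lyapunov Exponent without Moment Assumptions]{The Variational Formula for the Lyapunov Exponent of Brownian Motion without Moment Assumptions on the Potential}
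\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schroeder and Rue\ss{} expressed the decay rate of the Green function of Brownian motion in a bounded regular potential as an infimum over densities and divergence-free fields. We prove their formula for every integrable nonnegative stationary ergodic potential. We then remove integrability as well and allow hard obstacles. If the infimum is taken over all pairs of finite energy, the formula holds, as an almost uniform shape theorem, as soon as its right-hand side is finite. This condition is also necessary for exponential decay at a finite rate in the presence of an additional constant killing. No mixing or regularity is assumed.
\end{abstract}

\maketitle

\section{Introduction and Results}

A Brownian particle which is killed at a random, spatially stationary rate is unlikely to reach a distant point. The exponential cost per unit distance is the Lyapunov exponent. For bounded and sufficiently regular potentials it is the least energy of a stationary flow, by results of Schroeder \cite{Sch88} and Rue\ss{} \cite{Rue14}. The aim of this article is to find the full range of validity of that description.

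Let $(\Omega,\FF,\P)$ be a probability space with a jointly measurable, measure preserving and ergodic action $(\tau_x)_{x\in\R^d}$. For a function $\xi$ on $\Omega$ and an event $\GG$ we write $\xi_\omega(x):=\xi(\tau_x\omega)$ and $\GG_\omega:=\{x:\tau_x\omega\in\GG\}$. By a \textit{potential} we mean any measurable $V:\Omega\to[0,\infty]$ with $\P[V>0]>0$. Let $q_t$ be the Gaussian kernel, and let $E^t_{x,z}$ be the expectation for the Brownian bridge $Z$ from $x$ to $z$ in time $t$. For $\mu\geq0$ put
\begin{align*}
p_t(x,z):=q_t(z-x)E^t_{x,z}\Big[e^{-\int_0^tV_\omega(Z_s)ds}\Big],\qquad
g_\mu(x,z):=\int_0^\infty e^{-\mu t}p_t(x,z)\,dt.
\end{align*}
The dependence on $\omega$ is suppressed. Then $g:=g_0$ is the Green function of $-\frac12\Delta+V_\omega$, and $g_\mu$ is the Green function for the potential $V+\mu$. The Lyapunov exponent in direction $y\neq0$ is the almost sure limit
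\begin{align}\label{e:ray}
\alpha_V(y):=\lim_{r\to\infty}-\frac1r\ln g(0,ry).
\end{align}

\subsection*{Variational formula for regular potentials}
Let $\D_\s$ consist of the measurable functions on $\Omega$ with smooth realisations whose derivatives of each order $n\geq 0$ are bounded uniformly on $\Omega$. Let $\F_\s$ be the set of $f\in\D_\s$ with $\E f=1$ and $\inf f>0$, and let $\Phi_y^\s$ be the set of divergence-free $\phi\in(\D_\s)^d$ with $\E\phi=y$. Define
\begin{align*}
K(f):=\E\bigg[\frac{|\nabla f|^2}{8f}+Vf\bigg],\qquad
\Gamma_V(y):=2\inf_{f\in\F_\s,\ \phi\in\Phi_y^\s}\bigg(K(f)\,\E\bigg[\frac{|\phi|^2}{2f}\bigg]\bigg)^{1/2}.
\end{align*}
The following theorem extends the periodic case treated in \cite{Sch88}. The quenched free energy $\Lambda_\omega$ and the functional $\sigma$ are recalled in \eqref{e:sigma}.

\begin{theorem}[{\cite[Theorem 1.2]{Rue14}}]\label{t:old}
Assume that $V$ is bounded, that $g(0,\cdot)$ is a classical solution away from the origin, that $\sigma(0)>0$, and that $\sigma(\lambda)\leq-\Lambda_\omega(\lambda)$ $\P$-a.s.\ whenever $|\lambda|^2/2<\sigma(\lambda)$. Then for $y\neq0$ the limit \eqref{e:ray} exists $\P$-a.s.\ and equals $\Gamma_V(y)$.
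\end{theorem}

\subsection*{Related work}
Existence of the exponent is known in greater generality than the formula. Sznitman \cite{Szn94} proved it for Poissonian potentials. Armstrong and Tran \cite{AT14} obtain a shape theorem when the local Lipschitz norm of $V$ has a moment of order larger than $d/2$. Boivin and L\^e \cite[Theorem 2.1]{BL} prove that the limit \eqref{e:ray} exists if $\E[\sup_{|x|<1}V_\omega(x)]<\infty$, with a further condition for $d\leq2$. They point out that approximation does not seem to extend Theorem \ref{t:old} to such potentials, since the exponent is not continuous in the potential \cite{Rue16}.

On the lattice, Janjigian, Nurbavliyev and Rassoul-Agha \cite{JNR} give a dual formula in terms of cocycles, under integrability and a condition linking moments to mixing. Mourrat \cite{Mou12} treats potentials with values in $[0,\infty]$ and no moments, and Cerf and Th\'eret \cite{CT} do so for first-passage percolation. These two works concern existence of the limit and rely on independence.

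\subsection*{The variational expression for general potentials}
Hard obstacles may disconnect space, so we first specify where the particle moves. An event $\CC$ with $\theta:=\P[\CC]>0$ is called a \textit{cluster} if, for $\P$-a.e.\ $\omega\in\CC$, the set $\{z:g(0,z)>0\}$ equals $\CC_\omega$ up to a Lebesgue null set. If $V$ has locally integrable realisations, then $\int_0^1V_\omega(Z_s)ds$ is a.s.\ finite for Brownian motion started at a.e.\ point. In that case $\CC=\Omega$ is a cluster, and we always choose it.

For $V\notin L^1$ every $f\in\F_\s$ has $K(f)=\infty$, so densities must be allowed to degenerate. Let $\D_\w$ be the space of $\psi\in L^2$ whose realisations have weak gradients given by the realisations of some $\nabla\psi\in(L^2)^d$. We use the conventions $0\cdot\infty=0/0=0$ and $\inf\emptyset=\infty$. A pair $(f,\phi)$ is \textit{admissible for $y$} if
\begin{itemize}
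\item $f\geq0$, $f=0$ outside $\CC$, $\sqrt f\in\D_\w$, and $K(f)=\E[\frac12|\nabla\sqrt f|^2+Vf]<\infty$;
\item $\phi\in(L^1)^d$, $\E\phi=y$, $\E[|\phi|^2/f]<\infty$, and $\P$-a.s.\ $\dv\phi_\omega=0$ as a distribution.
\end{itemize}
We set
\begin{align}\label{e:hatGamma}
\hG_V(y):=2\inf_{(f,\phi)\text{ admissible for }y}\bigg(K(f)\,\E\bigg[\frac{|\phi|^2}{2f}\bigg]\bigg)^{1/2}.
\end{align}
The product does not change when $f$ is multiplied by a positive constant, so $f$ need not be normalised.

\section*{Results}

\subsection*{Variational formula}
For integrable potentials all four hypotheses of Theorem \ref{t:old} can be dropped.

\begin{theorem}\label{t:L1}
Let $V\in L^1$ be a potential. For every $y\neq0$, $\P$-a.s.,
\begin{align*}
\lim_{r\to\infty}-\frac1r\ln g(0,ry)=\Gamma_V(y)=\hG_V(y).
\end{align*}
\end{theorem}

No weaker condition on the distribution of $V$ guarantees a finite limit. Indeed, any non-integrable law is that of a periodic potential which depends only on $x_1$ and is monotone on a period. By the occupation times formula, a path crossing one of its singular hyperplanes is killed.

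Nevertheless the formula does not depend on integrability. Since $g$ can be arbitrarily small close to an obstacle, a small fraction of the endpoints has to be left out. We call a finite seminorm $\alpha$ the \textit{almost uniform Lyapunov exponent} of $V$ on $\CC$ if there are events $\GG_1\subset\GG_2\subset\dots\subset\CC$ with $\P[\GG_k]\to\theta$ such that, $\P$-a.s.\ on $\CC$, for every $k$,
\begin{align}\label{e:shape}
\lim_{|x|\to\infty,\ \tau_x\omega\in\GG_k}\frac{|\ln g(0,x)+\alpha(x)|}{|x|}=0.
\end{align}
This implies, for each $y\neq0$, that $-r^{-1}\ln g(0,ry)\to\alpha(y)$ in probability on the event $\{0,ry\in\CC_\omega\}$. In particular $\alpha$ is unique. Let $B_R$ be the ball of radius $R$ around $0$, and let $|A|$ be the Lebesgue measure of $A$. Our main result is as follows.

\begin{theorem}\label{t:main}
Let $V:\Omega\to[0,\infty]$ be a potential and $\CC$ a cluster. The following are equivalent.
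\begin{enumerate}
\item[(i)] $\hG_V(y)<\infty$ for all $y\in\R^d$.
\item[(ii)] For some $\nu>0$ and $L<\infty$, with positive probability, $\omega\in\CC$ and
\begin{align*}
\liminf_{R\to\infty}\frac{|\{x\in B_R:\ g_\nu(0,x)\geq e^{-LR}\}|}{|B_R|}>\frac\theta2.
\end{align*}
\item[(iii)] For every $\mu\geq0$ the potential $V+\mu$ has an almost uniform Lyapunov exponent on $\CC$.
\end{enumerate}
If they hold, then this exponent is $\hG_{V+\mu}$ for every $\mu\geq0$.
\end{theorem}

Condition (i) only asks for one admissible pair in each coordinate direction. Condition (ii) asks for a crude exponential lower bound on more than half of the cluster. Thus for potentials bounded away from zero the formula is true whenever its left-hand side exists and is finite:

\begin{corollary}\label{c:whenever}
Let $V$ have locally integrable realisations and $\inf V>0$. If for every $y\neq0$ the limit \eqref{e:ray} exists $\P$-a.s.\ and is finite, then it equals $\hG_V(y)$.
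\end{corollary}

\subsection*{Potentials without moments}

\begin{corollary}\label{c:examples}
The conditions of Theorem \ref{t:main} hold in each of the following cases.
\begin{enumerate}
\item[(a)] $\E[(\int_{B_1}V_\omega\,dx)^{1/2}]<\infty$.
\item[(b)] $d\geq2$, and $V$ has locally bounded realisations and finite range of dependence.
\item[(c)] $d\geq2$, $V$ takes i.i.d.\ values in $[0,\infty]$ on the cubes of a uniformly shifted unit grid, and $\P[V<\infty]$ exceeds the critical probability of site percolation. Here $\CC$ is the event that the origin lies in the infinite cluster of cubes with finite value.
\end{enumerate}
\end{corollary}

One might hope to drop (i) as well, reading $\hG_V=\infty$ as superexponential decay. This is false.

\begin{proposition}\label{p:tree}
For $d=2$ there are a potential and a cluster such that $\hG_V(y)=\infty$ for all $y\neq0$, while $\inf_{n\in\N}\P[g(0,ne_1)\geq e^{-Cn}]>0$ for some $C<\infty$.
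\end{proposition}

\subsection*{Quenched free energy}
Let $E^\lambda$ refer to Brownian motion with drift $\lambda$ started at $0$. For $V\in L^1$ set
\begin{align}\label{e:sigma}
\begin{split}
\Lambda_\omega(\lambda)&:=\limsup_{t\to\infty}\frac1t\ln E^\lambda\Big[e^{-\int_0^tV_\omega(Z_s)ds}\Big],\\
\sigma(\lambda)&:=\frac{|\lambda|^2}2+\inf_{f\in\F_\w^2}\Big\{K(f)-\frac12H(\lambda,f)\Big\},\qquad
H(\lambda,f):=\inf_{w\in\D_\s}\E[|\lambda-\nabla w|^2f].
\end{split}
\end{align}
This is the functional $\sigma$ of \cite{Rue14}, in the form of Proposition 3.10 there. Of the class $\F_\w^2\subset\D_\w$ defined there we only use that it contains $\F_\s$ and consists of densities for which $f$, $1/f$ and $\nabla f$ are bounded. Put $\bar\RR(a)(y):=\sup\{\lambda\cdot y:|\lambda|^2/2\leq a(\lambda)\}$.

\begin{corollary}\label{c:free}
For every potential $V\in L^1$ one has $\Gamma_V=\bar\RR(\sigma)$. If $V$ is bounded, then also $\Gamma_V=\bar\RR(-\Lambda_\omega)$ $\P$-a.s.
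\end{corollary}

In \cite[Theorem 1.2]{Rue14} these identities appear with a strict inequality in the definition of $\bar\RR$. Under the hypotheses made there the two versions agree by \cite[Lemma 4.2]{Rue14}, so that theorem is recovered in full. We make no claim about $\Lambda_\omega$ for unbounded potentials.

\subsection*{Method}
In the generality of Theorem \ref{t:main} there is no Harnack inequality, and $\ln g$ need not be integrable. For the upper bound on the exponent we show that $d$ admissible flows force the rescalings of $\ln G_\mu1_A$ to be compact in measure, where $G_\mu$ has kernel $g_\mu$ and $A$ is a small set. The tool is a form of Allard's strong constancy lemma \cite{All86}, with the singular integral proof that is also used in \cite{DR16}. For the lower bound we turn two Green potentials $u,v$ into a flow with density proportional to $uv$ and current proportional to $u\nabla v-v\nabla u$, the classical density and current of a conditioned diffusion. Superposing these flows along a return map gives an admissible pair. Subadditivity, which underlies \cite{Szn94,BL}, is applied only to that return map. Harnack's inequality is replaced by small sets, as in the theory of Harris chains, and by a growth lemma of Landis type.

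\subsection*{Organisation of this article}
Section \ref{s:prelim} collects the local estimates. Theorems \ref{t:L1} and \ref{t:main} are proved in Section \ref{s:proof}. Appendix \ref{s:app} contains two analytic lemmas, the identity $\Gamma_V=\hG_V$ for $V\in L^1$, and the proofs of the corollaries and of Proposition \ref{p:tree}.

\section{Notation and Preliminaries}\label{s:prelim}

We fix a potential $V$ and a cluster $\CC$. We write $B(x,t)$ for open balls and $\fint$ for averages. The letter $C$ denotes constants which may change from line to line.

We use the ergodic theorem in the following form, see \cite[Section 7.1]{JKO94}. For $\xi\in L^1$, $\P$-a.s.,
\begin{align}\label{e:erg}
\xi_\omega(R\,\cdot)\to\E\xi\quad\text{weakly in }L^1_\loc(\R^d)\text{ as }R\to\infty.
\end{align}
In particular these functions are locally uniformly integrable along any sequence $R_n\to\infty$. Moreover $\fint_{B_R}\xi_\omega\to\E\xi$ in $L^1(\P)$.

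Optimising over multiples of $f$ in \eqref{e:hatGamma} gives
\begin{align}\label{e:sum}
\hG_V(y)=\inf\big\{K(f)+\E[|\phi|^2/(2f)]:\ (f,\phi)\text{ admissible for }y\big\}.
\end{align}
For $0\leq f\in W^{1,1}_\loc$ one has $\sqrt f\in H^1_\loc$ if and only if $|\nabla f|^2/f\in L^1_\loc$, and then $|\nabla\sqrt f|^2=|\nabla f|^2/(4f)$. Since $(s,v)\mapsto|v|^2/s$ is subadditive, \eqref{e:sum} shows that $\hG_V$ is a seminorm with values in $[0,\infty]$. Clusters and admissible pairs are the same for $V$ and $V+\mu$, and
\begin{align}\label{e:mu0}
\hG_{V+\mu}\downarrow\hG_V\quad\text{as }\mu\downarrow0.
\end{align}
If $\hG_V$ is finite, this convergence is uniform on the unit sphere.

\subsection*{The Green function}
The kernel $p_t(x,z)$ is jointly measurable in $(t,x,z,\omega)$, symmetric and covariant under shifts, and it satisfies the Chapman--Kolmogorov equation everywhere. Let $G_\mu$ be the operator with kernel $g_\mu$. On $\HH:=\{u\in H^1(\R^d):\int V_\omega u^2<\infty\}$ define
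\begin{align*}
Q_\mu(u,v):=\int\frac12\nabla u\cdot\nabla v+(V_\omega+\mu)uv\,dx,\qquad Q_\mu(u):=Q_\mu(u,u).
\end{align*}

\begin{lemma}\label{l:green}
Assume that $V_\omega$ does not vanish a.e., which is true $\P$-a.s.
\begin{enumerate}
\item[(a)] For $\mu\in[0,1]$ and $\nu>0$ the kernels satisfy, at every point, $G_2G_\mu\leq G_\mu$, $G_\mu G_\nu\leq\nu^{-1}G_0$ and $G_\nu G_\nu\leq\nu^{-1}G_{\nu/2}$.
\item[(b)] $g_\mu(x,z)\leq\fint_{B(z,t)}g_\mu(x,\cdot)$ for $\mu\geq0$ and $0<t<|x-z|$.
\item[(c)] $G_01_B$ is bounded for every ball $B$.
\item[(d)] For $\mu>0$ and $a\in L^2(\R^d)$ one has $G_\mu a\in\HH$ and $Q_\mu(G_\mu a,v)=\int av$ for all $v\in\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel of $G_\mu G_\nu$ is $\int_0^\infty(\int_0^te^{-\mu s-\nu(t-s)}ds)\,p_t\,dt$.

(b) For bounded $V$ and $\mu>0$, away from $x$ the function $g_\mu(x,\cdot)$ is continuous and has nonnegative distributional Laplacian. The inequality survives the monotone limits $V\wedge n\uparrow V$ and then $\mu\downarrow0$.

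(c) We may assume $V\leq1$. Let $P_t$ have kernel $p_t$. Then $1-P_11\geq\frac12\int_0^1q_s*V_\omega\,ds$, and the right-hand side is continuous and strictly positive. On the other hand $G_0(1-P_11)=\int_0^\infty(P_t1-P_{t+1}1)dt\leq1$.

(d) For $V\wedge n$ this is the Feynman--Kac formula. The corresponding functions $h_n$ converge to $G_\mu a$ in $L^2$, while $\nabla h_n$ and $(V_\omega\wedge n)^{1/2}h_n$ are bounded in $L^2$. So $G_\mu a\in\HH$, and the equation passes to the weak limit for each $v\in\HH$.
\end{proof}

\begin{lemma}\label{l:growth}
Let $\epsilon,N>0$, $0<t_0\leq1$ and $\eta:=2^{-d-1}e^{-Nd/\epsilon}$. Let $h:B(x,1)\to[0,H]$ be measurable with $h(z)\leq\fint_{B(z,t)}h$ whenever $B(z,t)\subset B(x,1)$. If $A\subset B(x,1)$ satisfies $|B(x,t)\setminus A|\leq\eta|B_t|$ for all $t\leq t_0$, then for all $R\geq1$,
\begin{align*}
h(x)\leq\frac{2^d}{\eta|B_{t_0}|}\,e^{\epsilon R}\int_Ah+He^{-NR}.
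\end{align*}
\end{lemma}

\begin{proof}
Let $n:=\lceil\epsilon R/d\rceil$, $m:=(\eta|B_{2^{-n}t_0}|)^{-1}\int_Ah$ and $v:=(h-m)_+$. By Markov's inequality $|\{v>0\}\cap B(x,t)|\leq2\eta|B_t|$ for $2^{-n}t_0\leq t\leq t_0$. The function $v$ inherits the mean value inequality. So for such $t$ we have $\sup_{B(x,t/2)}v\leq2^{d+1}\eta\sup_{B(x,t)}v$. Iterating gives $h(x)\leq m+(2^{d+1}\eta)^nH$.
\end{proof}

\subsection*{Regular points}

\begin{lemma}\label{l:small}
There are a jointly measurable family of sets $A(\omega)\subset B_1\cap\CC_\omega$ and increasing events $\EE_M\subset\CC$, $M\in\N$, with $\P[\EE_M]\to\theta$, such that the following holds for every $\omega\in\EE_M$ and $A=A(\omega)$. The origin belongs to $A$ and is a density point of $A$. For $\mu\geq0$ and every $A'\subset A$ of positive measure, $\{G_\mu1_{A'}>0\}=\CC_\omega$ up to a null set. Finally, $V_\omega$ does not vanish a.e., and
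\begin{align}\label{e:regular}
|A|\geq1/M,\qquad g_2\geq1/M\text{ on }A\times A,\qquad G_01_{B_2}\leq M\text{ a.e.}
\end{align}
\end{lemma}

\begin{proof}
By Fubini's theorem, $\P$-a.s.\ for a.e.\ $x\in\CC_\omega$, the set $\{g(x,\cdot)>0\}$ equals $\CC_\omega$ up to a null set. This gives the assertion on $A'$, whatever the choice of $A\subset\CC_\omega$. For such $x$ we have $p_t(x,\cdot)\neq0$ in $L^2(\R^d)$ for some $t$, hence for all smaller $t$. Because $\|p_t(x,\cdot)\|_2^2=\int p_{t/2}(x,\cdot)p_{3t/2}(x,\cdot)$, this extends to all $t$. Put $k_x:=p_1(x,\cdot)$ and
\begin{align*}
A(\omega):=\{z\in B_1\cap\CC_\omega:\ \|k_z-k_0\|_2\leq\|k_0\|_2/4\}.
\end{align*}
Almost every $x$ is a Lebesgue point of $1_{\CC_\omega}$ and of the bounded measurable map $x\mapsto k_x\in L^2(\R^d)$. By stationarity, $\P$-a.s.\ on $\CC$ we therefore have $k_0\neq0$, and $0\in A$ is a density point of $A$. For $z,z'\in A$ one has $p_2(z,z')=\int k_zk_{z'}\geq\|k_0\|_2^2/4$. Hence
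\begin{align*}
g_2(z,z')\geq m(\omega):=e^{-8}\big(\|k_0\|_2^2/4\big)^2\iint_{A\times A}g_2>0.
\end{align*}
Remove the null sets met so far from $\CC$, and define $\EE_M$ by $m\geq1/M$ and the first and last conditions in \eqref{e:regular}. Lemma \ref{l:green}(c) shows $\P[\EE_M]\to\theta$.
\end{proof}

We call $x$ \textit{$M$-regular} if $\tau_x\omega\in\EE_M$, and we write
\begin{align*}
A_x:=x+A(\tau_x\omega),\qquad S_\mu(x,z):=\iint_{A_x\times A_z}g_\mu.
\end{align*}
An event $\GG\subset\EE_M$ is called \textit{uniform} if $|B_t\setminus A(\omega)|/|B_t|\to0$ as $t\to0$, uniformly in $\omega\in\GG$. By Egorov's theorem an increasing sequence of uniform events exhausts $\CC$ up to a null set.

\begin{lemma}\label{l:compare}
Let $\mu\in[0,1]$ and let $x,x',z$ be $M$-regular. Then $S_\mu(x,z)\leq M|B_1|$, and
\begin{align}
g_\mu&\geq M^{-2}S_\mu(x,z)\quad\text{on }A_x\times A_z,\label{e:low}\\
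S_\mu(x,z)&\geq M^{-2}S_\mu(x,x')S_\mu(x',z).\label{e:triangle}
\end{align}
If $\GG$ is uniform and $\epsilon,N>0$, there is $C$ such that for $x\in\GG_\omega$, all $z\in\R^d$ with $|z-x|\geq4$, and all $R\geq1$,
\begin{align}\label{e:up}
g_\mu(x,z)\leq C\big(e^{\epsilon R}G_\mu1_{A_x}(z)+e^{-NR}\big).
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{e:regular}. By Lemma \ref{l:green}(a), $g_\mu(a,\cdot)\geq M^{-1}G_\mu1_{A_x}$ for $a\in A_x$. Using this in both variables gives \eqref{e:low}.

For \eqref{e:triangle} we may take $\mu>0$. Let $h:=G_\mu1_{A_z}$, $c:=M^{-2}S_\mu(x',z)$ and $v:=cG_\mu1_{A_{x'}}$. Then $v\leq cM\leq h$ a.e.\ on $A_{x'}$. By Lemma \ref{l:green}(d),
\begin{align*}
Q_\mu((v-h)_+)=\int(c1_{A_{x'}}-1_{A_z})(v-h)_+\leq0.
\end{align*}
So $v\leq h$ a.e., and we integrate over $A_x$.

Lemma \ref{l:green}(b), applied in both variables, and \eqref{e:regular} give
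\begin{align}\label{e:bounded}
g(a,z)\leq M/|B_1|\quad\text{for }a\in B(x,1),\ |z-x|\geq4.
\end{align}
Now \eqref{e:up} is Lemma \ref{l:growth} for the function $g_\mu(\cdot,z)$.
\end{proof}

\subsection*{Good events}
A uniform event $\GG\subset\EE_M$ is called \textit{good} if there are $\delta>0$ and $\nu\in(0,1]$ such that, after enlarging $M$ if necessary, for all $\omega\in\GG$ and $R\geq M$,
\begin{align}\label{e:good}
\begin{split}
|B_R\cap\CC_\omega|&\leq(\theta+\delta)|B_R|,\\
|\{z\in B_R\cap\CC_\omega:\ G_\nu1_{A_0}(z)\geq e^{-MR}\}|&\geq(\theta/2+2\delta)|B_R|.
\end{split}
\end{align}

\begin{lemma}\label{l:lip}
For a good event $\GG$ there is a deterministic $C$ such that
\begin{align*}
-\ln S_\mu(x,z)\leq C(1+|x-z|)\quad\text{for all }x,z\in\GG_\omega\text{ and }0\leq\mu\leq\nu/2.
\end{align*}
\end{lemma}

\begin{proof}
Choose $L=L(d,\delta)$ such that $|B(z,R)\setminus B(x,R)|\leq\delta|B_R|$ for $R:=M+L|x-z|$. Consider the sets in the second line of \eqref{e:good}, centred at $x$ and at $z$. Their union has measure at most $(\theta+2\delta)|B_R|$, so their intersection has measure at least $2\delta|B_R|$. Lemma \ref{l:green}(a) yields
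\begin{align*}
\nu^{-1}S_{\nu/2}(x,z)\geq\int G_\nu1_{A_x}\,G_\nu1_{A_z}\geq2\delta|B_R|e^{-2MR}.
\end{align*}
Since $S_\mu$ decreases in $\mu$, the claim follows.
\end{proof}

The proofs of the next two lemmas are given in Appendix \ref{a:analytic}.

\begin{lemma}\label{l:product}
Let $\psi\in H^1_\loc(\R^d)$ and $b\in(L^2_\loc)^d$ satisfy $\dv(\psi b)=0$. If $U\in H^1_\loc\cap L^\infty$ and $\psi\nabla U\in(L^2_\loc)^d$, then $\dv(\psi bU)=\psi b\cdot\nabla U$.
\end{lemma}

\begin{lemma}\label{l:allard}
Let $(v_n)$ be bounded in $L^\infty(\R^d)$. Assume $\partial_iv_n=a_n^i+\dv E_n^i$ for $1\leq i\leq d$, where $(a_n^i)_n$ is bounded in $L^1_\loc$ and $E_n^i\to0$ in $(L^1_\loc)^d$. Then a subsequence of $(v_n)$ converges in $L^1_\loc$.
\end{lemma}

\section{Proof of the Variational Formula}\label{s:proof}

\subsection{Upper Bound}
In this subsection we assume that $\hG_V$ is finite. Fix $\mu\in(0,1]$ and let $h:=G_\mu1_{A_0}$.

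\begin{proposition}\label{p:upper}
$\P$-a.s.\ on $\CC$, for every $\epsilon>0$,
\begin{align*}
|\{x\in B_R\cap\CC_\omega:\ -\ln h(x)>\hG_{V+\mu}(x)+\epsilon R\}|=o(R^d)\quad\text{as }R\to\infty.
\end{align*}
\end{proposition}

We need the usual ground state inequality. We put $\nabla h/h:=0$ on $\{h=0\}$.

\begin{lemma}\label{l:energy}
For $0\leq\Psi\in\HH$ one has $\frac12\int|\Psi\nabla h/h-\nabla\Psi|^2\leq Q_\mu(\Psi)$.
\end{lemma}

\begin{proof}
Let $\Psi$ be bounded and $w:=\ln(h+\epsilon)$. By Lemma \ref{l:green}(d),
\begin{align*}
0\leq Q_\mu\Big(h,\frac{\Psi^2}{h+\epsilon}\Big)\leq\int\Psi\nabla\Psi\cdot\nabla w-\frac12\Psi^2|\nabla w|^2+(V_\omega+\mu)\Psi^2.
\end{align*}
The right-hand side equals $Q_\mu(\Psi)-\frac12\int|\Psi\nabla w-\nabla\Psi|^2$. Fatou's lemma allows us to let $\epsilon\to0$ and to remove the bound on $\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
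Choose a countable family of admissible pairs which approaches the infimum $\hG_{V+\mu}(y)$ for each $y\in\Q^d$. We shall use \eqref{e:erg} for countably many functions, none of which depends on the sequences chosen below. Fix $\omega\in\bigcup_M\EE_M$ outside the corresponding null sets.

The function $\ln h$ is finite a.e.\ on $\CC_\omega$. For $R\geq1$ let $c(R)$ be a median of $\ln h$ on $B_R\cap\CC_\omega$. It is locally bounded in $R$. Given any sequence $R_n\to\infty$, define
\begin{align*}
u_n(x):=\frac{\ln h(R_nx)-c(R_n)}{R_n},\qquad U_n:=\tanh u_n,
\end{align*}
with $\tanh(-\infty):=-1$. For a function $\xi$ on $\Omega$ write $\xi_n:=\xi_\omega(R_n\,\cdot)$, and let $\one_n:=(1_\CC)_n$.

\smallskip
\textit{Step 1: the derivative along a flow.}
Let $(f,\phi)$ belong to the family. Write $\psi:=\sqrt f$, $b:=\phi/\psi\in(L^2)^d$ and $\beta:=b\cdot\nabla\psi\in L^1$. Lemma \ref{l:product}, applied to $\ln\psi_\omega$ truncated at $\pm k$, shows that $\beta1_{\{|\ln\psi|<k\}}$ is the divergence of an integrable stationary field. Testing with a function of integral one and taking expectations shows that it has mean zero. Hence $\E\beta=0$.

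Let $X:=\psi_\omega\nabla h/h-\nabla\psi_\omega$ and $X_n:=X(R_n\,\cdot)$. For $0\leq\chi\in C_c^\infty$ apply Lemma \ref{l:energy} to $\Psi=\psi_\omega\chi(\cdot/R_n)$. The derivatives of the cut-off carry a factor $1/R_n$. So $X\in(L^2_\loc)^d$, and \eqref{e:erg} gives
\begin{align}\label{e:X}
\limsup_n\int\chi^2|X_n|^2\leq2K_\mu\int\chi^2,\qquad K_\mu:=K(f)+\mu\E f.
\end{align}
If $\ln h$ is truncated at $\pm k$ in the definition of $U_n$, one obtains a bounded Lipschitz function of $h(R_n\,\cdot)$, to which Lemma \ref{l:product} applies. Letting $k\to\infty$ we get
\begin{align}\label{e:div}
\dv(\phi_nU_n)=(1-U_n^2)(b_n\cdot X_n+\beta_n).
\end{align}
The right-hand side is bounded in $L^1_\loc$.

\smallskip
\textit{Step 2: no oscillation on the microscopic scale.}
We claim that for $L\in\N$ and every ball $B$,
\begin{align}\label{e:slow}
\int_B\fint_{B(x,L/R_n)}\one_n(x)\one_n(x')|U_n(x')-U_n(x)|\,dx'dx\to0.
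\end{align}
For $N\in\N$ let $\gamma^N(\omega):=1_\CC(\omega)|\{z\in B_L\cap\CC_\omega:g_2(0,z)<1/N\}|$. Since $\CC$ is a cluster, $\E\gamma^N\to0$. From $h\geq G_2h$ we obtain, for a.e.\ $x\in\CC_\omega$,
\begin{align*}
|\{x'\in B(x,L)\cap\CC_\omega:\ h(x')>N^2h(x)\}|\leq1/N+\gamma^N_\omega(x).
\end{align*}
Thus the integral in \eqref{e:slow}, with the positive part in place of the modulus, is at most
\begin{align*}
\frac{2|B|\ln N}{R_n}+\frac2{|B_L|}\int_B\Big(\frac1N+\gamma^N_n\Big).
\end{align*}
Let $n\to\infty$ and then $N\to\infty$. The negative part is handled by exchanging $x$ and $x'$ and enlarging $B$.

\smallskip
\textit{Step 3: compactness.}
Write $\langle v\rangle(x):=\fint_{B(x,L/R_n)}v$ and $\bar U_n:=\theta^{-1}\langle\one_nU_n\rangle$. Let $\xi$ be a bounded function which vanishes outside $\CC$. By \eqref{e:slow}, used for $L$ and $2L$,
\begin{align*}
\one_n\big(\langle\one_n\rangle U_n-\langle\one_nU_n\rangle\big)\to0,\qquad
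\langle\one_n\rangle\langle\xi_nU_n\rangle-\langle\xi_n\rangle\langle\one_nU_n\rangle\to0\quad\text{in }L^1_\loc.
\end{align*}
By \eqref{e:erg}, $\fint_B|\langle\xi_n\rangle-\E\xi|$ converges to $\E|\fint_{B_L}\xi_\omega-\E\xi|$, which tends to zero as $L\to\infty$. This applies to $1_\CC$ as well. Therefore
\begin{align}\label{e:avg}
\lim_{L\to\infty}\limsup_{n\to\infty}\int_B\one_n|U_n-\bar U_n|+\big|\langle\xi_nU_n\rangle-\E[\xi]\bar U_n\big|=0.
\end{align}
By truncation and \eqref{e:erg}, this extends to integrable $\xi$ vanishing outside $\CC$.

Take fields $\phi^i$ from the family with $\E\phi^i=e_i$. By \eqref{e:avg} and a diagonal argument we can let $L=L_n\leq R_n$ grow so slowly that
\begin{align*}
\one_n(U_n-\bar U_n)\to0\quad\text{and}\quad E_n^i:=e_i\bar U_n-\langle\phi_n^iU_n\rangle\to0\quad\text{in }L^1_\loc.
\end{align*}
Now $\partial_i\bar U_n=\langle\dv(\phi_n^iU_n)\rangle+\dv E_n^i$, and the first term is bounded in $L^1_\loc$ by Step 1. Lemma \ref{l:allard} provides a subsequence and a bounded function $U$ with
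\begin{align}\label{e:strong}
\one_n(U_n-U)\to0\quad\text{in }L^1_\loc.
\end{align}
Since $\one_n\to\theta$ weakly, $|U|\leq1$.

\smallskip
\textit{Step 4: the slope of the limit.}
Let $F$ be continuous and let $\xi\in L^1$ vanish outside $\CC$. By \eqref{e:erg}, \eqref{e:strong} and uniform integrability, $\xi_nF(U_n)\to\E[\xi]F(U)$ weakly in $L^1_\loc$. We use this for $\xi=\phi$, $|b|^2$ and $\beta$. Test \eqref{e:div} with $\chi^2$. With $y=\E\phi$, the Cauchy--Schwarz inequality, \eqref{e:X} and $\E\beta=0$ give
\begin{align*}
\bigg|\int U\,y\cdot\nabla(\chi^2)\bigg|\leq\big(2K_\mu\E|b|^2\big)^{1/2}\bigg(\int\chi^2(1-U^2)^2\bigg)^{1/2}\bigg(\int\chi^2\bigg)^{1/2}.
\end{align*}
The first factor is the value of the pair $(f,\phi)$ in the definition of $\hG_{V+\mu}(y)$. Let $\chi^2$ run through the translates of an approximate identity. It follows that $U$ has a Lipschitz version and that a.e.
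\begin{align*}
|y\cdot\nabla U|\leq\hG_{V+\mu}(y)(1-U^2),
\end{align*}
first for rational $y$ and then for all $y$. By \eqref{e:strong} and the choice of the medians, $U$ vanishes somewhere in $\bar B_1$. Considering $\artanh(sU)$ as $s\uparrow1$, we find that $u:=\artanh U$ is finite and
\begin{align}\label{e:uLip}
|u(x)-u(x')|\leq\hG_{V+\mu}(x-x')\quad\text{for all }x,x'.
\end{align}
Moreover $u_n-u$, restricted to $\{\one_n=1\}$, tends to zero locally in measure.

\smallskip
\textit{Step 5: the value at the origin.}
For $\delta>0$ the number $(c(\delta R_n)-c(R_n))/R_n$ is a median of $u_n$ on $B_\delta\cap\{\one_n=1\}$. Along the subsequence all its limit points therefore lie in $u(\bar B_\delta)$. Let $a:=\max_{|y|=1}\hG_{V+\mu}(y)$, so that $|u|\leq2a$ on $\bar B_1$. As the sequence $(R_n)$ was arbitrary, $\limsup_R|c(R/2)-c(R)|/R\leq2a$. Summing over dyadic scales gives $\limsup_R|c(R)|/R\leq4a$.

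Consequently every limit point of $-c(R_n)/R_n$ lies within $5a\delta$ of $u(0)$, for every $\delta>0$. Hence $R_n^{-1}\ln h(R_n\,\cdot)-(u-u(0))$, restricted to $\{\one_n=1\}$, tends to zero locally in measure. By \eqref{e:uLip} we have $u-u(0)\geq-\hG_{V+\mu}$. Every sequence $R_n\to\infty$ has a subsequence with this property, which proves the proposition.
\end{proof}

\begin{corollary}\label{c:upper}
There are good events $\GG_1\subset\GG_2\subset\cdots$ with $\P[\GG_k]\to\theta$. For every good event $\GG$, $\P$-a.s.\ on $\GG$,
\begin{align*}
\limsup_{|x|\to\infty,\ x\in\GG_\omega}\frac{-\ln S_0(0,x)-\hG_V(x)}{|x|}\leq0.
\end{align*}
\end{corollary}

\begin{proof}
Take $\nu=1$ and $\delta=\theta/8$. By \eqref{e:erg} and Proposition \ref{p:upper} with $\mu=1$, $\P$-a.e.\ $\omega\in\CC$ satisfies \eqref{e:good} for all large $M$. Intersecting with uniform events gives the first claim.

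Let $x\in\GG_\omega$ be large and $R:=\epsilon|x|$. By \eqref{e:good} at $x$ and Proposition \ref{p:upper}, there is a subset of $B(x,R)$ of measure at least one on which
\begin{align*}
G_\nu1_{A_x}\geq e^{-M\epsilon|x|}\quad\text{and}\quad G_\mu1_{A_0}\geq e^{-\hG_{V+\mu}(x)-C\epsilon|x|}.
\end{align*}
By Lemma \ref{l:green}(a), $\int G_\mu1_{A_0}\,G_\nu1_{A_x}\leq\nu^{-1}S_0(0,x)$. Let $\epsilon\to0$, then let $\mu\to0$ along a sequence and use \eqref{e:mu0}.
\end{proof}

\subsection{Lower Bound}
Here finiteness of $\hG_V$ is not assumed.

\begin{proposition}\label{p:lower}
Let $\GG$ be a good event of positive probability. Then $\hG_V$ is finite, and $\P$-a.s.\ on $\GG$,
\begin{align*}
\liminf_{|x|\to\infty,\ x\in\GG_\omega}\frac{-\ln S_0(0,x)-\hG_V(x)}{|x|}\geq0.
\end{align*}
\end{proposition}

The next lemma says, in dual form, that unit mass can be carried from $A_x$ to $A_z$ at a cost which exceeds $-\ln S_\mu(x,z)$ by at most a constant.

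\begin{lemma}\label{l:link}
Let $\mu\in(0,1]$ and let $x,z$ be $M$-regular. There is $F\geq0$ on $\R^d$, vanishing a.e.\ outside $\CC_\omega$ and with $\sqrt F\in\HH$, such that for all Lipschitz functions $W$,
\begin{align}\label{e:link}
Q_\mu(\sqrt F)+\fint_{A_z}W-\fint_{A_x}W-\frac12\int F|\nabla W|^2\leq C_0-\ln S_\mu(x,z).
\end{align}
Here $C_0$ depends only on $M$ and $d$. The function $F$ is jointly measurable in its argument and in $(x,z,\omega)$.
\end{lemma}

\begin{proof}
By truncation it suffices to consider bounded $W$. Let $S:=S_\mu(x,z)$, which is positive by Lemma \ref{l:small}. Define
\begin{align*}
A_x':=A_x\cap\{G_\mu1_{A_z}\leq2MS\},\qquad A_z':=A_z\cap\{G_\mu1_{A_x}\leq2MS\}.
\end{align*}
By Markov's inequality both sets have measure at least $1/(2M)$. Put
\begin{align*}
u:=G_\mu1_{A_x'},\qquad v:=G_\mu1_{A_z'},\qquad S':=Q_\mu(u,v)=\int_{A_x'}v=\int_{A_z'}u.
\end{align*}
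Up to null sets, $u$ and $v$ are positive exactly on $\CC_\omega$. By \eqref{e:regular} and \eqref{e:low},
\begin{align}\label{e:uv}
u,v\leq M\text{ a.e.},\qquad v\geq\frac S{2M^3}\text{ on }A_x,\qquad u\geq\frac S{2M^3}\text{ on }A_z,\qquad S'\geq\frac S{4M^4}.
\end{align}
So the probability densities $\rho_x:=1_{A_x'}v/S'$ and $\rho_z:=1_{A_z'}u/S'$ are bounded by $8M^5$. Let
\begin{align*}
F_0:=\frac{uv}{S'},\qquad J:=\frac{u\nabla v-v\nabla u}{2S'},\qquad I:=\int\frac{|J|^2}{F_0}.
\end{align*}
Evaluating $Q_\mu(v,uW)-Q_\mu(u,vW)$ with Lemma \ref{l:green}(d) gives
\begin{align}\label{e:flux}
\int J\cdot\nabla W=\int(\rho_z-\rho_x)W.
\end{align}

The same computation applies to $W_\epsilon:=\ln\frac{v+\epsilon u}{u+\epsilon v}$ on $\{u+v>0\}$, for $0<\epsilon<1$. Indeed, $uW_\epsilon$ and $vW_\epsilon$ are functions of $(u,v)$ which are homogeneous of degree one and smooth on $[0,\infty)^2\setminus\{0\}$. So they belong to $\HH$ and obey the chain rule. We have
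\begin{align*}
J\cdot\nabla W_\epsilon=\frac{(1-\epsilon^2)|u\nabla v-v\nabla u|^2}{2S'(v+\epsilon u)(u+\epsilon v)}\ \uparrow\ \frac{2|J|^2}{F_0}\quad\text{as }\epsilon\downarrow0.
\end{align*}
By \eqref{e:uv}, both $W_\epsilon$ on $A_z'$ and $-W_\epsilon$ on $A_x'$ are at most $\ln(2M^4/S+\epsilon)$. Hence
\begin{align*}
I\leq\ln(2M^4/S).
\end{align*}
Next, $|\nabla F_0|^2/(4F_0)=|J|^2/F_0+\nabla u\cdot\nabla v/S'$. Thus $\sqrt{F_0}\in\HH$ and $Q_\mu(\sqrt{F_0})=I/2+Q_\mu(u,v)/S'=I/2+1$. With \eqref{e:flux} and Young's inequality,
\begin{align}\label{e:link0}
Q_\mu(\sqrt{F_0})+\int(\rho_z-\rho_x)W-\frac12\int F_0|\nabla W|^2\leq1+\ln(2M^4/S).
\end{align}

It remains to replace $\rho_x$ and $\rho_z$ by uniform distributions. Let $h_x:=G_\mu1_{A_x}$, so that $Q_\mu(h_x)\leq M|B_1|$. One has
\begin{align*}
Q_\mu(h_xW)=\frac12\int h_x^2|\nabla W|^2+Q_\mu(h_x,h_xW^2)=\frac12\int h_x^2|\nabla W|^2+\int_{A_x}h_xW^2.
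\end{align*}
Expanding $Q_\mu(h_xW-G_\mu(1_{A_x}W))\geq0$ therefore gives
\begin{align*}
\iint_{A_x\times A_x}g_\mu(a,a')(W(a)-W(a'))^2\,da\,da'\leq\int h_x^2|\nabla W|^2.
\end{align*}
On $A_x\times A_x$ we have $\rho_x(a)/|A_x|\leq8M^7g_\mu(a,a')$. By Jensen's and Young's inequalities,
\begin{align*}
\bigg|\int\rho_xW-\fint_{A_x}W\bigg|\leq\bigg(8M^7\int h_x^2|\nabla W|^2\bigg)^{1/2}\leq4M^7+\frac12\int h_x^2|\nabla W|^2.
\end{align*}
The same holds at $z$. Since $F\mapsto Q_\mu(\sqrt F)$ is subadditive, \eqref{e:link0} yields \eqref{e:link} for $F:=F_0+h_x^2+h_z^2$. The construction is explicit, hence measurable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Fix a unit vector $y$. For $\omega\in\GG$ let $0<n_1<n_2<\cdots$ be the positive integers $n$ with $ny\in\GG_\omega$. The return map $T\omega:=\tau_{n_1y}\omega$ is defined $\P$-a.s.\ on $\GG$ and preserves $\P|_\GG$. By Kac's lemma $\E[n_\ell;\GG]\leq\ell$. These facts, and the theorems of Birkhoff and Kingman used below, do not require $\tau_y$ to be ergodic, see \cite[Chapter 1]{Kre85}. We claim that for every $T$-invariant event $\II\subset\GG$ of positive probability and every $\ell$,
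\begin{align}\label{e:key}
\hG_V(y)\,\E[n_\ell;\II]\leq\E[C_0-\ln S_0(0,n_\ell y);\II].
\end{align}

Let $0<\mu\leq\nu/2$, $m:=\E[n_\ell;\II]$ and $\Sigma:=\E[C_0-\ln S_\mu(0,n_\ell y);\II]$. By Lemma \ref{l:lip}, $\Sigma<\infty$. For $\omega\in\II$ let $F(\cdot,\omega)$ be the function of Lemma \ref{l:link} for the points $0$ and $n_\ell y$. Otherwise let $F(\cdot,\omega):=0$. Define
\begin{align*}
f(\omega):=\int F(x,\tau_{-x}\omega)\,dx,\quad\text{so that}\quad\E[\xi f]=\E\int\xi_\omega(x)F(x,\omega)\,dx\quad\text{for }\xi\geq0.
\end{align*}
Taking $W=0$ in \eqref{e:link} shows $\E[Q_\mu(\sqrt F)]\leq\Sigma$. As $\mu>0$, both $F$ and $\nabla F$ are integrable on $\R^d\times\Omega$. Hence $f\in L^1$, and $f=0$ $\P$-a.s.\ outside $\CC$. The realisation $f_\omega(z)=\int F(z-a,\tau_a\omega)\,da$ may be differentiated weakly under the integral. By the Cauchy--Schwarz inequality,
\begin{align*}
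\frac{|\nabla f|^2}f(\omega)\leq\int\frac{|\nabla F|^2}F(x,\tau_{-x}\omega)\,dx.
\end{align*}
Thus $\sqrt f\in\D_\w$ and $K(f)\leq\E[Q_\mu(\sqrt F)]$.

Now take $W(x)=\lambda\cdot x+w_\omega(x)$ with $\lambda\in\R^d$ and $w\in\D_\s$. The function $\Theta(\omega):=\fint_{A(\omega)}W$ is bounded on $\GG$, and
\begin{align*}
\fint_{A_{n_\ell y}}W-\fint_{A_0}W=n_\ell\,\lambda\cdot y+\Theta(T^\ell\omega)-\Theta(\omega).
\end{align*}
The last two terms cancel when \eqref{e:link} is integrated over $\II$. We obtain
\begin{align*}
m\,\lambda\cdot y-\frac12\E[f|\lambda+\nabla w|^2]\leq\Sigma-K(f)\quad\text{for all }\lambda,w.
\end{align*}
Scaling $(\lambda,w)$ shows that $\sqrt f(\lambda+\nabla w)\mapsto m\,\lambda\cdot y$ is a well-defined linear functional on a subspace of $(L^2)^d$, with squared norm at most $2(\Sigma-K(f))$. Represent it by $b\in(L^2)^d$ of the same norm and put $\phi:=\sqrt f\,b\in(L^1)^d$. Then
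\begin{align*}
\E\phi=my,\qquad\E[\phi\cdot\nabla w]=0\text{ for }w\in\D_\s,\qquad K(f)+\E[|\phi|^2/(2f)]\leq\Sigma.
\end{align*}
Choosing $w=\int\zeta(x)\,\xi\circ\tau_{-x}\,dx$, with $\xi$ bounded and $\zeta\in C_c^\infty$, gives $\E[\xi\int\phi_\omega\cdot\nabla\zeta]=0$. So $\dv\phi_\omega=0$ $\P$-a.s., and $(f,\phi)$ is admissible for $my$. By \eqref{e:sum}, $m\hG_V(y)\leq\Sigma$. Letting $\mu\downarrow0$ proves \eqref{e:key}. The case $\II=\GG$ shows that $\hG_V$ is finite.

Let $D(x,z):=C_1-\ln S_0(x,z)$ with $C_1$ large. By Lemmas \ref{l:compare} and \ref{l:lip}, $D$ is nonnegative on $\GG_\omega\times\GG_\omega$, satisfies the triangle inequality there, and is at most $C(1+|x-z|)$. So $D(0,n_\ell y)$ is an integrable subadditive sequence for $T$. By the theorems of Kingman and Birkhoff, $D(0,n_\ell y)/\ell\to\bar D$ and $n_\ell/\ell\to\bar n\in[1,\infty)$, a.s.\ and in $L^1$, with $T$-invariant limits. Divide \eqref{e:key} by $\ell$ and let $\ell\to\infty$. It follows that the invariant event $\{\bar D<\hG_V(y)\bar n\}$ is null. Thus $\P$-a.s.\ on $\GG$,
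\begin{align*}
\lim_{\ell\to\infty}\frac{D(0,n_\ell y)}{n_\ell}\geq\hG_V(y)\quad\text{and}\quad\frac{n_{\ell+1}}{n_\ell}\to1.
\end{align*}

Apply this to all $y$ in a finite $\epsilon$-net of the sphere. Every large $x\in\GG_\omega$ lies within $2\epsilon|x|$ of one of the points $x'=n_\ell y\in\GG_\omega$. Then $D(0,x)\geq D(0,x')-C(1+2\epsilon|x|)\geq\hG_V(x)-C\epsilon|x|$. Let $\epsilon\to0$ along a sequence.
\end{proof}

\subsection{Equivalence of the Conditions}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume (i), and take the events $\GG_k$ of Corollary \ref{c:upper}. By that corollary and Proposition \ref{p:lower}, $\P$-a.s.\ on $\GG_k$,
\begin{align*}
-\ln S_0(0,x)=\hG_V(x)+o(|x|)\quad\text{for }\tau_x\omega\in\GG_k.
\end{align*}
Since $0\in A_0$ and $x\in A_x$, we can use \eqref{e:low} once and \eqref{e:up} twice. For any $\epsilon,N>0$ and $|x|\geq5$ this gives
\begin{align*}
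M^{-2}S_0(0,x)\leq g(0,x)\leq C\big(e^{2\epsilon|x|}S_0(0,x)+e^{-(N-\epsilon)|x|}\big).
\end{align*}
So \eqref{e:shape} holds with $\alpha=\hG_V$, $\P$-a.s.\ on $\GG_k$. As the events increase, it holds $\P$-a.s.\ on $\CC$ for all $k$. Condition (i) is inherited by $V+\mu$. This proves (iii) together with the formula.

Assume (iii). Take $\mu=1$ and $k$ with $\P[\GG_k]>\theta/2$. Then \eqref{e:shape} and \eqref{e:erg} give (ii) with $\nu=1$.

Assume (ii). Decreasing $\nu$, we may suppose $\nu\leq1$. There are $\delta>0$ and a uniform event of positive probability on which the lower limit in (ii) exceeds $\theta/2+3\delta$. Use \eqref{e:up} with $\epsilon=1$ and $N=L+1$. For large $R$ and $|z|\geq4$ it shows that $g_\nu(0,z)\geq e^{-LR}$ implies $G_\nu1_{A_0}(z)\geq e^{-(L+2)R}$. Almost every such $z$ lies in $\CC_\omega$. So for large $M$, \eqref{e:good} holds on a subevent of positive probability. Proposition \ref{p:lower} gives (i).
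\end{proof}

\subsection{Almost Sure Convergence along Rays}\label{s:rays}

\begin{proof}[Proof of Theorem \ref{t:L1}]
The pair $(1,y)$ is admissible, so Theorem \ref{t:main} applies with $\CC=\Omega$. The identity $\hG_V=\Gamma_V$ is Proposition \ref{p:dense} below. We may assume $|y|=1$. By \eqref{e:shape} and the properties of the return times to $\GG_k$, $\P$-a.s.\ there are integers $n_\ell\uparrow\infty$ with
\begin{align}\label{e:subseq}
n_{\ell+1}/n_\ell\to1,\qquad-\ln g(0,n_\ell y)/n_\ell\to\hG_V(y).
\end{align}
We have to fill the gaps.

Let $Y(x):=\int_0^\infty e^{-s}(q_s*V_\omega)(x)\,ds$. Since $q_t*Y\leq e^tY$ and $1_{B_t}/|B_t|\leq Cq_{t^2}$,
\begin{align}\label{e:Ymean}
\fint_{B(x,t)}Y\leq CY(x)\quad\text{for }t\leq1.
\end{align}
If $|z-z'|\leq3$, the bridge from $z$ to $z'$ in time $2$ has density at most $Cq_s(\cdot-z)$ at times $s\leq1$. By symmetry and Jensen's inequality,
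\begin{align}\label{e:p2}
p_2(z,z')\geq e^{-C(1+Y(z)+Y(z'))}.
\end{align}
The constants in \eqref{e:Ymean} and \eqref{e:p2} depend only on $d$. Further, $Y(ry)\leq Y^*(\tau_{\lfloor r\rfloor y}\omega)$, where
\begin{align*}
Y^*(\omega):=\int_0^\infty e^{-s}\int\sup_{0\leq t\leq1}q_s(x-ty)\,V_\omega(x)\,dx\,ds.
\end{align*}
One has $\E Y^*=\E V\int_0^\infty e^{-s}(1+(2\pi s)^{-1/2})ds<\infty$. By Birkhoff's theorem, $\P$-a.s.\ the sum of $Y^*(\tau_{jy}\omega)$ over any window of integers $j=r+o(r)$ is $o(r)$. In particular $Y(ry)=o(r)$.

Let $h:=g(0,\cdot)$. By \eqref{e:bounded} it is bounded outside $B_4$. For $|x|\geq6$ put $m(x):=\fint_{B(x,1)}\ln h$. We have $h(z)\geq\int p_2(z,z')h(z')dz'$. With \eqref{e:Ymean}, \eqref{e:p2} and Jensen's inequality this gives
\begin{align}\label{e:m1}
\ln h(z)\geq m(x)-C(1+Y(x)+Y(z))\quad\text{for }|z-x|\leq2.
\end{align}
Averaging over $z$,
\begin{align}\label{e:m2}
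m(x')\geq m(x)-C(1+Y(x)+Y(x'))\quad\text{for }|x-x'|\leq1.
\end{align}

For a converse to \eqref{e:m1}, let $x=ry$ and $A:=\{z\in B(x,1):Y(z)\leq\epsilon r\}$. By \eqref{e:p2}, $h(z)\geq e^{-C(1+Y(z)+\epsilon r)}\int_Ah$ for $z\in B(x,1)$. Hence $\int_Ah\leq e^{m(x)+C(1+Y(x)+\epsilon r)}$. By \eqref{e:Ymean} and Markov's inequality,
\begin{align*}
\sup_{t\leq1}\frac{|B(x,t)\setminus A|}{|B_t|}\leq\frac{CY(x)}{\epsilon r}\to0.
\end{align*}
So Lemma \ref{l:growth} yields, for any $\epsilon,N>0$ and all large $r$,
\begin{align}\label{e:m3}
h(ry)\leq e^{m(ry)+C\epsilon r}+e^{-Nr},
\end{align}
where $C$ depends only on $d$.

By \eqref{e:subseq}, \eqref{e:m1} and \eqref{e:m3}, $m(n_\ell y)/n_\ell\to-\hG_V(y)$. Summing \eqref{e:m2} along the ray, in both directions, gives $m(ry)=m(n_\ell y)+o(r)$ for $n_\ell\leq r\leq n_{\ell+1}$. Hence $m(ry)/r\to-\hG_V(y)$. A second use of \eqref{e:m1} and \eqref{e:m3} completes the proof.
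\end{proof}

If $V$ is bounded, then so is $Y$, and the last argument is uniform in the direction. By \eqref{e:erg} every $x$ is within $o(|x|)$ of a point of $(\GG_k)_\omega$ when $\P[\GG_k]>0$. Therefore, for bounded $V$, $\P$-a.s.,
\begin{align}\label{e:fullshape}
-\ln g(0,x)=\Gamma_V(x)+o(|x|)\quad\text{as }|x|\to\infty.
\end{align}

\section{Appendix}\label{s:app}

\subsection{Two Analytic Lemmas}\label{a:analytic}

\begin{proof}[Proof of Lemma \ref{l:product}]
We use a commutator estimate of Friedrichs type. Let $\kappa_\epsilon$ be a standard mollifier and $U_\epsilon:=U*\kappa_\epsilon$. The hypotheses give $\psi U\in H^1_\loc$, and
\begin{align*}
\psi\nabla U_\epsilon-\nabla(\psi U)*\kappa_\epsilon=\int\big(\psi-\psi(\cdot-z)\big)U(\cdot-z)\nabla\kappa_\epsilon(z)\,dz.
\end{align*}
The right-hand side is bounded in $L^2_\loc$, because $\psi-\psi(\cdot-z)$ has local $L^2$ norm $O(|z|)$. So $\psi\nabla U_\epsilon$ is bounded in $L^2_\loc$. It converges to $\psi\nabla U$ in $L^1_\loc$, hence weakly in $L^2_\loc$. Now pass to the limit in $\int\psi b\cdot\nabla(\zeta U_\epsilon)=0$ for $\zeta\in C_c^\infty$.
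\end{proof}

\begin{proof}[Proof of Lemma \ref{l:allard}]
The hypotheses are preserved if $v_n$ is multiplied by a fixed smooth cut-off. They are also preserved if $v_n$ is then mollified with an $L^1$ error of at most $1/n$. So we may assume that all functions are smooth and supported in one ball. Let $\mathcal N$ be the fundamental solution of the Laplacian. Then
\begin{align*}
v_n=\sum_i\partial_i\mathcal N*a_n^i+\sum_{i,j}\partial_i\partial_j\big(\mathcal N*(E_n^i)_j\big).
\end{align*}
As $\nabla\mathcal N\in L^1_\loc$, the first sum is precompact in $L^1_\loc$ by the Kolmogorov--Riesz criterion. The Calder\'on--Zygmund inequality $|\{|\partial_i\partial_j(\mathcal N*E)|>t\}|\leq C\|E\|_1/t$, see \cite[Chapter II]{Ste70}, shows that the second sum tends to zero in measure. Thus a subsequence of $(v_n)$ converges in measure on the ball. Being bounded, it converges in $L^1$.
\end{proof}

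\subsection{Denseness}

We recall Weyl's orthogonal decomposition $(L^2)^d=\VV_{\rm pot}\oplus\VV_{\rm sol}\oplus\R^d$ into centred curl-free fields, centred divergence-free fields and constants \cite[Lemma 7.3]{JKO94}. We also use that $\Phi_y^\s$ is dense in $y+\VV_{\rm sol}$ for the $L^2$ norm \cite[Lemma 2.1]{Rue14}.

\begin{proposition}\label{p:dense}
If $V\in L^1$, then $\hG_V=\Gamma_V$.
\end{proposition}

\begin{proof}
Clearly $\hG_V\leq\Gamma_V$. Let $(f,\phi)$ be admissible for $y$. Adding a constant $c>0$ to $f$ increases $K(f)$ by at most $c\E V$ and decreases $\E[|\phi|^2/f]$. So we may assume $f\geq c$.

For $M\geq c$ let $f_M:=f\wedge M$. Let $\phi_M$ minimise $\E[|\cdot|^2/f_M]$ over $y+\VV_{\rm sol}$, with minimum $e_M$. The mollifications of $f_M$ along the action are multiples of elements of $\F_\s$. They take values in $[c,M]$ and converge to $f_M$ in $L^2$, together with their gradients. By dominated convergence and the denseness of $\Phi_y^\s$,
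\begin{align*}
\Gamma_V(y)^2\leq2K(f_M)e_M\leq2K(f)e_M.
\end{align*}
It remains to show that the decreasing limit $e$ of $e_M$ is at most $\E[|\phi|^2/f]$.

By minimality $p_M:=\phi_M/f_M$ is orthogonal to $\VV_{\rm sol}$. So it is curl-free, and $e_M=\E[f_M|p_M|^2]=y\cdot\E p_M$. In particular $(p_M)$ is bounded in $(L^2)^d$. A weak limit point $p$ is curl-free, and with $\lambda:=\E p$,
\begin{align*}
\lambda\cdot y=e,\qquad\E[f|p|^2]\leq e.
\end{align*}
Write $p_\omega=\nabla W$ with $W\in H^1_\loc$, and let $W_R(x):=(W(Rx)-\fint_{B_R}W)/R$. By \eqref{e:erg}, Poincar\'e's inequality and Rellich's theorem, $W_R\to\lambda\cdot x$ in $L^2_\loc$. Lemma \ref{l:product} gives
\begin{align*}
\dv\big(\phi_\omega(R\,\cdot)\tanh W_R\big)=(1-\tanh^2W_R)\,(\phi\cdot p)_\omega(R\,\cdot).
\end{align*}
Both $\phi$ and $\phi\cdot p$ are integrable. Letting $R\to\infty$ with \eqref{e:erg}, we find $\lambda\cdot y=\E[\phi\cdot p]$. Therefore $e\leq(\E[|\phi|^2/f])^{1/2}e^{1/2}$, as required.
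\end{proof}

\subsection{Potentials without Moments}

\begin{proof}[Proof of Corollary \ref{c:whenever}]
Let $0<\nu<\inf V$. By Fubini's theorem, $\P$-a.s.\ the limit \eqref{e:ray} is finite for a.e.\ unit vector. For large $L$, with positive probability it is less than $L$ on more than half of the sphere. By Fatou's lemma in polar coordinates, the potential $V-\nu$ satisfies (ii). Hence $V$ has the almost uniform exponent $\hG_V$. Convergence in probability along rays identifies the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:examples}]
(a) Let $\zeta:=(1+\int_{B_1}V_\omega)^{1/2}\in L^1$. Choose $\kappa\in C_c^\infty(B_1)$ with $\int\kappa^2=1$, and put $f:=\int\kappa(x)^2\zeta_\omega(x)^{-1}dx\leq1$. Then $|\nabla f|^2/f\leq4\int|\nabla\kappa|^2$ and $\E[Vf]\leq\|\kappa\|_\infty^2\E\zeta$. By Jensen's inequality $\E[1/f]\leq\E\zeta$. So $(f,y)$ is admissible for $y$.

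(b) and (c). Call a cube of the grid open if $V_\omega\leq M$ a.e.\ on it. In case (b) we use any fixed unit grid for which the origin is interior to a cube. Suppose that $0$ and $x$ are joined by a nearest neighbour path of $n$ open cubes, and have distance at least $\epsilon$ from the boundaries of their cubes. Confining Brownian motion for unit time to each pair of consecutive cubes gives
\begin{align}\label{e:path}
g_1(0,x)\geq e^{-Cn},\qquad C=C(d,M,\epsilon).
\end{align}
In case (c) this shows that $g(0,\cdot)>0$ a.e.\ on $\CC_\omega$ for a.e.\ $\omega\in\CC$. Brownian motion does not hit faces of codimension two, and it is killed upon touching a cube with infinite value. So $\CC$ is a cluster.

In supercritical Bernoulli site percolation, the graph distance from $0$ to $x$ within the infinite cluster is a.s.\ $O(|x|)$. See \cite{AP96}, and \cite{DRS14} for a version covering site percolation. By \eqref{e:path} with small $\epsilon$, condition (ii) thus holds once the open cubes contain such an infinite cluster of density greater than $\theta/2$.

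In case (c), uniqueness of the infinite cluster implies that the infinite clusters of open cubes increase to $\CC_\omega$ as $M\to\infty$. In case (b), the open cubes form a finitely dependent field whose marginals tend to one as $M\to\infty$. By \cite{LSS97} such a field dominates a Bernoulli field whose parameter tends to one, and the density of the infinite cluster of the latter tends to one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tree}]
Let $\xi_1,\xi_2$ be independent Haar distributed $2$-adic integers, and let $v$ be the $2$-adic valuation. Join $z\in\Z^2$ to $z-e_1$ if $v(z_1+\xi_1)\leq v(z_2+\xi_2)$, and to $z-e_2$ otherwise.

Let $z^0+\xi\equiv0$ modulo $2^k$. From any other vertex of the square $z^0+\{0,\dots,2^k-1\}^2$, the rule decreases a coordinate of valuation less than $k$. So it leads to $z^0$ in fewer than $2^{k+1}$ steps. Almost surely any two vertices lie in a common square of this kind, so the graph is connected. If $z$ is joined to $z-e_i$, then no edge separates the lattice faces with upper right corners $z$ and $z+e_i$. The reflected argument therefore shows that all faces communicate.

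Shift the graph by an independent uniform vector in $[0,1)^2$. This gives a stationary ergodic system. Let $O$ be the open $\frac14$-neighbourhood of the graph in the maximum norm. Put $V_\omega:=0$ on $O$ and $V_\omega:=\infty$ elsewhere. Then $\CC:=\{0\in O\}$ is a cluster. The set $\R^2\setminus\bar O$ is connected and contains a square of side $\frac12$ in every face.

Let $(f,\phi)$ be admissible for $y$. Then $\phi_\omega$ is the rotated gradient of some $\Psi\in W^{1,1}_\loc$, and $\Psi$ is constant on $\R^2\setminus\bar O$. By \eqref{e:erg} and Rellich's theorem, $\Psi(R\,\cdot)/R$ converges in $L^1_\loc$, modulo constants, to a linear function of slope $|y|$. This forces $y=0$.

On the other hand, with probability bounded below uniformly in $n$, the points $0$ and $ne_1$ are within $\frac18$ of vertices lying in one of the above squares with side $2^k\in[2n,4n)$. As in \eqref{e:path}, this gives $g(0,ne_1)\geq e^{-Cn}$.
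\end{proof}

\subsection{Free Energy}

\begin{proof}[Proof of Corollary \ref{c:free}]
The seminorm $\Gamma_V$ is the support function of
\begin{align*}
\mathcal K:=\{\lambda:\ \lambda\cdot y\leq\Gamma_V(y)\text{ for all }y\}.
\end{align*}
By \cite[Lemmas 3.11 and 3.14]{Rue14}, for $f\in\F_\w^2$ the function $H(\cdot,f)^{1/2}$ is a norm on $\R^d$, with dual norm $y\mapsto\inf_{\phi\in\Phi_y^\s}(\E[|\phi|^2/f])^{1/2}$. Pairs in $\F_\w^2\times\Phi_y^\s$ are admissible. So Proposition \ref{p:dense} allows us to replace $\F_\s$ by $\F_\w^2$ in the definition of $\Gamma_V$. Hence $\lambda\in\mathcal K$ if and only if $H(\lambda,f)\leq2K(f)$ for all $f\in\F_\w^2$. This means $\sigma(\lambda)\geq|\lambda|^2/2$, which is the first claim.

Let $V$ be bounded. Fix $\omega$ such that \eqref{e:fullshape} holds for all potentials $V+\mu$ with rational $\mu>0$. By the Cameron--Martin formula,
\begin{align*}
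\int e^{\lambda\cdot x}g_\mu(0,x)\,dx=\int_0^\infty e^{(|\lambda|^2/2-\mu)t}E^\lambda\Big[e^{-\int_0^tV_\omega(Z_s)ds}\Big]dt.
\end{align*}
The expectation decreases in $t$. So the right-hand side is finite for all rational $\mu>0$ if and only if $|\lambda|^2/2\leq-\Lambda_\omega(\lambda)$. Since $\E[f]\,\E[|\phi|^2/f]\geq|y|^2$, we have $\Gamma_{V+\mu}(y)^2\geq\Gamma_V(y)^2+2\mu|y|^2$, as observed in \cite{Rue16}. Together with \eqref{e:mu0} and \eqref{e:fullshape}, this shows that the left-hand side is finite for all rational $\mu>0$ if and only if $\lambda\in\mathcal K$.
\end{proof}

\end{document}
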